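\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{Prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\overline{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The recurrence threshold for critical RDEs]{The recurrence threshold for critical random difference equations with coefficients of arbitrary sign}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Markov chain $X_n=M_nX_{n-1}+Q_n$ with i.i.d.\ coefficients is considered in the critical case, where the random walk with increments $\log|M_n|$ oscillates. We locate the threshold between null-recurrence and transience in terms of the ladder renewal functions of this walk. The coefficients may have any sign and any dependence, and neither Spitzer's condition nor regular variation is assumed. An example shows that cancellations can make a transient chain recurrent, so that no criterion in terms of $(|M|,|Q|)$ can decide all cases.
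\end{abstract}

\maketitle

\section{Introduction}

Let $(M_n,Q_n)$, $n\in\N$, be independent copies of a random vector $(M,Q)$ in $(\R\setminus\{0\})\times\R^d$. The random difference equation (RDE)
\[ X_n=M_nX_{n-1}+Q_n,\quad n\in\N, \]
defines a Markov chain, written $(X_n^z)_{n\ge0}$ if $X_0=z$. Put
\[ \xi=\log|M|,\quad \eta=\log|Q|,\quad \F(t)=\P(\eta>t),\quad \Pi_n=M_1\cdots M_n,\quad S_n=\log|\Pi_n|. \]
We assume throughout that the chain is \emph{critical} and has no fixed point:
\begin{gather}
\liminf_{n\to\infty}S_n=-\infty\quad\text{and}\quad\limsup_{n\to\infty}S_n=\infty\quad\text{a.s.},\label{osc}\\
\P(Mc+Q=c)<1\quad\text{for all }c\in\R^d.\label{nofix}
\end{gather}
Given \eqref{osc}, condition \eqref{nofix} is automatic for nonnegative coefficients with $\P(Q=0)<1$, see \cite{AI}. The chain is \emph{transient} if $|X_n^z|\to\infty$ a.s.\ for all $z$. We call it \emph{null-recurrent} if some ball is a.s.\ visited infinitely often from every starting point, and there is an invariant Radon measure which is infinite and unique up to scalars.

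Babillot, Bougerol and Elie \cite{BBE} proved null-recurrence for $M>0$ if $\E\xi=0$ and $\xi,\eta^+$ have moments of order $2+\eps$. For matrix coefficients see \cite{ABP1}, and for the contractive case \cite{ABI,Ze}. The closest predecessor of this article is due to Alsmeyer and Iksanov \cite{AI}. Their main theorem gives null-recurrence without moments of $\xi$, but requires nonnegative coefficients, Spitzer's condition $\P(S_n<0)\to\rho\in(0,1)$, and a uniform bound on the conditional tail of $\eta$ given $M$. We remove these three restrictions and identify the threshold.

Let $\sigma=\inf\{n\ge1:S_n<0\}$, $H=-S_\sigma$ and $\kappa=\E H\in(0,\infty]$. Let $U$ and $V$ be the renewal measures of $H$ and of the first weakly ascending ladder height, and put
\[ T=U*V. \]
The same letters denote the distribution functions, which vanish on $(-\infty,0)$. Up to constant factors, $T(t)$ is the mean exit time of the walk from $[-t,t]$. An explicit expression of the same order is given in \eqref{pruitt}. The decisive quantity is
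\[ \Delta(t)=\E[T(t-\xi);\,\eta\le t]-T(t)\ \in(-\infty,\infty]. \]

\begin{Theorem}\label{dich}
Under \eqref{osc} and \eqref{nofix},
\begin{equation}\label{loc}
\sum_{n\ge0}\sup_{z}\P(|X_n^z|\le r,\ S_n\ge-v)<\infty\quad\text{for all }r,v>0.
\end{equation}
The chain is transient if $\sum_n\P(|X_n^0|\le r)<\infty$ for all $r$, and null-recurrent otherwise.
\end{Theorem}

Estimate \eqref{loc} is a summable form of local contractivity. That property, for which we claim no priority, goes back to \cite{BBE}; see also \cite{Br,PW,AI,ABP2}. Our main result is the following.

\begin{Theorem}\label{main}
Assume \eqref{osc}, \eqref{nofix}, and that $\kappa<\infty$ or $\sup_t\F(t)T(t)<\infty$. Then the chain is
\begin{itemize}
\item[(a)] null-recurrent if $\liminf_{t\to\infty}\Delta(t)>0$,
\item[(b)] transient if $\limsup_{t\to\infty}\Delta(t)<0$.
\end{itemize}
\end{Theorem}

\begin{Cor}\label{cor}
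Let $\kappa<\infty$ and $\Lambda(t)=\E[T(t-\xi);\eta>t]$. The chain is null-recurrent if $\limsup\Lambda(t)<1$ and transient if $\liminf\Lambda(t)>1$. Here $\Lambda(t)$ may be replaced by $\F(t)T(t)$ if $M,Q$ are independent, and by $t^2\F(t)/\E\xi^2$, whatever the dependence, if $\E\xi^2<\infty$.
\end{Cor}

If $\kappa=\infty$, then $\E T(\xi^-)=\infty$ by Lemma \ref{walk}, so $\Delta(t)=\infty$ eventually for independent $M,Q$. The transition then occurs when $\F T$ is unbounded, and it is described by an integral test.

\begin{Theorem}\label{test}
Assume \eqref{osc}, \eqref{nofix} and $\kappa=\infty$. For nondecreasing $\phi:[0,\infty)\to[1,\infty)$ put $I(\phi)=\E[T(\xi^-)/\phi(\xi^-)]$.
\begin{itemize}
\item[(a)] The chain is null-recurrent if $\limsup\F T/\phi<\infty$, $I(\phi)=\infty$, and
\begin{equation}\label{dep}
\P(|Q|\le c\mid M)\ge1/c\quad\text{a.s.\ on }\{|M|<1/c\}\text{ for some }c>1.
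\end{equation}
\item[(b)] It is transient if $\liminf\F T/\phi>0$ and $I(\phi)<\infty$.
\end{itemize}
In particular, if $M,Q$ are independent and $\F T$ is comparable to a monotone function, then the chain is null-recurrent if and only if $\E[1/\F(\xi^-)]=\infty$.
\end{Theorem}

Condition \eqref{dep} cannot be dropped, see Remark \ref{needdep}.

\begin{Rem}\label{compare}
We compare with \cite{AI}, always referring to the arXiv version of May 2021. Put $\chi(q)=1-\E(1-q)^\sigma$. By the Sparre Andersen identity, this is the function $q^\rho\ell^<_\rho(1/q)$ of that paper. Theorems 1.1 and 1.3(a) there both assume, among other things,
\begin{equation}\label{AIcond}
\P(\eta>t\mid M)\le\F_0(t)\ \text{ a.s.\ for large }t,\qquad \limsup_{t\to\infty}t\,\chi(\F_0(t))<\kappa.
\end{equation}
Section \ref{sec:compare} shows that \eqref{AIcond} alone implies the hypotheses of Theorem \ref{main}(a).

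The transience constant in \cite[Thm.~1.3(b)]{AI} needs correction. Take $\xi=\pm1$ with equal probabilities and an independent $Q\ge0$ with $t^2\F(t)\to c$. Then $\kappa=1$ and $\chi(q)\sim\sqrt{2q}$, so that result asserts transience for $c>1/2$. Corollary \ref{cor} shows that the threshold is $c=1$. The discrepancy arises in the proof of \cite[Lemma 5.1(b)]{AI}, where an extra factor $t^{-1/\rho}$ enters when $1-(t/\zeta_k(t))^{1/\rho}$ is rewritten.
\end{Rem}

Our criteria do not involve signs, and they leave open the case $\liminf\Delta\le0\le\limsup\Delta$. One might hope for a necessary and sufficient condition in terms of the law of $(|M|,|Q|)$. The last theorem shows that there is none.

\begin{Theorem}\label{signs}
There is a random vector $(M,Q)$ in $\{e^{-1},1,e\}\times\R$ satisfying \eqref{osc} and \eqref{nofix} whose chain is null-recurrent, while the chain associated with $(M,|Q|)$ is transient.
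\end{Theorem}

The proofs are given in Section \ref{sec:proofs}. The main difficulty is transience, because large terms may cancel. In Section \ref{sec:blocks} we permute the steps within blocks and gain a small factor for each order of magnitude at which a large term occurs. This is modelled on the bound for return probabilities on lamplighter groups by the range of the base walk \cite{PSC}; concentration bounds are also multiplied over separated scales in \cite{BCJ}. Section \ref{sec:drift} feeds this gain into a Foster--Lyapunov argument without losing the sharp constant.

\section{Background from fluctuation theory}

The letter $C$ denotes finite constants that may change from line to line. Put $Y_n=\sum_{k=1}^n\Pi_{k-1}Q_k$. Reversing the steps shows that $(X_n^z,\Pi_n)$ has the law of $(Y_n+\Pi_nz,\Pi_n)$. We use the following standard facts \cite[Ch.~XI, XII]{Fe}.

The duality lemma gives $V=\sum_{n\ge0}\P(S_n\in\cdot\,,\sigma>n)$. We have $U([y,y+h])\le U(h)$ for all $y$ and $h\ge0$, and likewise for $V$. Both functions are therefore subadditive, and both are unbounded. Hence, for $k\in\N$ and $t,h\ge0$,
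\begin{equation}\label{T}
\tfrac14U(t)V(t)\le T(t)\le U(t)V(t),\quad T(kt)\le4k^2T(t),\quad T(t+h)-T(t)\le U(h)V(t+h).
\end{equation}
In particular $T(t+h)\sim T(t)$. Wald's identity for the steps $H\wedge t$ gives
\begin{equation}\label{wald}
\E[H\wedge t]\le2t/U(t).
\end{equation}
Put $d_h(y)=U(y+h)-U(y)$ and let $y\to\infty$. Blackwell's theorem, in both the arithmetic and the nonarithmetic case, gives $d_h(y+H)-d_h(y)\to0$ and $d_H(y)\to H/\kappa$ a.s., and $d_h(y)\to0$ if $\kappa=\infty$. Finally, since $\xi$ is nondegenerate, the Kolmogorov--Rogozin inequality \cite[Ch.~2]{Pe} gives
\begin{equation}\label{KR}
\sup_t\P(t\le S_n\le t+1)\le Cn^{-1/2}.
\end{equation}

Write $Lf(y)=\E f(y-\xi)-f(y)$ and $V*g(y)=\int g(y-v)\,V(dv)$. The next lemma is a form of the Wiener--Hopf factorization.

\begin{Lemma}\label{WH}
If $g\ge0$ and $V*g(y)<\infty$, then $L(V*g)(y)=\E g(y+H)-g(y)$.
\end{Lemma}

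\begin{proof}
By duality, $V*g(y)=\E\sum_{n=0}^{\sigma-1}g(y-S_n)$ and $\E\,V*g(y-\xi)=\E\sum_{n=1}^{\sigma}g(y-S_n)$.
\end{proof}

\begin{Lemma}\label{walk}
Let $t>0$.
\begin{itemize}
\item[(a)] $\P(\max_{k\le n}|S_k|\ge t)\le16n/T(t)$.
\item[(b)] If $\kappa<\infty$, then $LT$ is bounded and $LT(y)\to1$. If $\kappa=\infty$, then $\E T(\xi^-)=\infty$.
\item[(c)] $U(t)\,\E[V(\xi^-);\xi^-\ge t]\le8$.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) Let $s=t/2$, $g(y)=(y^+\wedge s)/s$ and $f=V*g$. Then $f(0)=0$ and $f\ge V(s)$ on $[t,\infty)$. Lemma \ref{WH} and \eqref{wald} give $0\le Lf\le2/U(s)$. By Doob's inequality for the submartingale $f(-S_n)$,
\[ \P(\min\nolimits_{k\le n}S_k\le-t)\le2n/(U(s)V(s))\le8n/T(t). \]
For the maximum, interchange the two ladder heights.

(b) We have $LT(y)=\E d_H(y)$ and $0\le d_H(y)\le U(H)$. If $\kappa<\infty$, apply dominated convergence. Let $\kappa=\infty$. The renewal equation reads $\E[U(y)-U(y-H)]=1$ for $y\ge0$. The integrand tends to $0$ and is at most $U(H)$. So $\E U(H)=\infty$, that is, $LT(0)=\infty$.

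(c) By \eqref{wald}, $2/U(t/2)\ge\P(H\ge t/2)=\E V(-\xi-t/2)\ge\frac12\E[V(\xi^-);\xi^-\ge t]$.
\end{proof}

The mean exit time from $[-t,t]$ is at least $T(t)/32$ by (a), and at most $U(t)V(2t)$ by decomposition at the descending ladder epochs. Pruitt's estimate \cite{Pr} of this mean therefore gives the following formula, which the proofs do not use:
\begin{equation}\label{pruitt}
1/T(t)\asymp\P(|\xi|>t)+t^{-2}\E[\xi^2;|\xi|\le t]+t^{-1}\big|\E[\xi;|\xi|\le t]\big|.
\end{equation}

\section{Marked blocks}\label{sec:blocks}

Cut the sequence of steps $(M_k,Q_k)$ into consecutive blocks of length $N$. The \emph{value} of a block is the sum $Y_N$ formed from its steps. Let $\delta\in(0,1)$. A \emph{$\delta$-marking} consists of $N\in\N$, $b\ge1$ and a permutation-invariant Borel function $\zeta\in[-\infty,\infty)$ of a block with $\P(\zeta>-\infty)>0$, such that whenever $\zeta>-\infty$:
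\begin{itemize}
\item the value has norm at most $e^{\zeta+b}$ for each of the $N!$ orders of the block;
\item no closed ball of radius $e^{\zeta-b}$ contains the value for more than $\delta N!$ orders.
\end{itemize}
Fix $x\in\R$. The \emph{height} of block $j$ is $S_{(j-1)N}+\zeta_j$. We \emph{accept} the block if its height is at least $x+b+1$ and differs by at least $2b+2$ from all previously accepted heights. Let $R_n$ be the number of accepted blocks among the first $n$, and let $\G_n$ be the $\sigma$-field generated by these $n$ blocks with their internal order forgotten. The products $\Pi_{jN}$, $j\le n$, the heights and $R_n$ are $\G_n$-measurable. Given $\G_n$, the internal orders are independent and uniform.

\begin{Lemma}\label{conc}
\begin{itemize}
\item[(a)] $\sup_a\P(|Y_{nN}-a|\le e^x\mid\G_n)\le\delta^{R_n}$.
\item[(b)] If a finite measure $\mu$ gives mass at most $p$ to every shell $\{e^t\le|v|\le e^{t+1}\}$, then
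\[ \int\P(|Y_{nN}+v|\le e^x\mid\G_n)\,(|v|\wedge1)^{1/2}\,\mu(dv)\le C_{x,\delta}\,p\,(2\delta)^{R_n}. \]
\end{itemize}
\end{Lemma}

\begin{proof}
Condition also on the orders of the blocks that are not accepted. Let $a_1<\dots<a_r$ be the accepted heights and $Z_1,\dots,Z_r$ the corresponding independent contributions to $Y_{nN}$. Then $|Z_k|\le e^{a_k+b}$, and $Z_k$ falls into any ball of radius $e^{a_k-b}$ with probability at most $\delta$. Put $\rho_k=e^x+\sum_{i\le k}e^{a_i+b}$. The acceptance rule gives
\[ \rho_{k-1}\le(e^{-1}+e^{-2}+e^{-4}+e^{-6}+\cdots)\,e^{a_k-b}\le0.6\,e^{a_k-b}. \]

(a) Reveal $Z_r,\dots,Z_1$ in this order. Each $Z_k$ must lie within distance $\rho_{k-1}$ of a point determined by the variables revealed before it.

(b) By (a), the set $|v|\le4\rho_0$ contributes at most $Cp\delta^r$. Consider the set $4\rho_i<|v|\le4\rho_{i+1}$, where $0\le i\le r$ and $\rho_{r+1}=\infty$. Reveal the variables in the order $Z_r,\dots,Z_{i+1},v,Z_i,\dots,Z_1$. For $k\ge i+3$, $Z_k$ must lie in a given ball of radius $\rho_{k-1}+4\rho_{k-2}\le e^{a_k-b}$. We impose nothing on $Z_{i+2},Z_{i+1}$. Next, $v$ must lie in a given ball of radius $\rho_i<|v|/4$, which confines it to one shell. The remaining variables are treated as in (a). These $r+1\le2^r$ sets thus contribute at most $p\delta^{r-2}$ each.
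\end{proof}

\begin{Lemma}\label{range}
For all $\theta\in(0,1)$ and $v\in\R$, $\sum_n\E[\theta^{R_n};S_{nN}\ge-v]<\infty$. In particular, $R_n\to\infty$ a.s.
\end{Lemma}

\begin{proof}
The walk $(S_{nN})$ oscillates, since a drift to $\pm\infty$ would pass to each $(S_{nN+i})_n$. It suffices to show that its mean number of visits to $[-v,\infty)$ while $R_n=r$ is at most $C(r+1)^2$.

Choose $z$ with $p=\P(z\le\zeta\le z+1)>0$. Given the first $r$ accepted heights, let $A$ be the set of $s\ge-v$ for which some height in $[s+z,s+z+1]$ would be rejected. It is covered by $r+1$ intervals of a fixed length $w$. Each visit to $[-v,\infty)\setminus A$ is followed by an acceptance with probability at least $p$, so there are at most $1/p$ such visits on average. They separate the visits to $A$ into at most $1+1/p$ runs on average.

From the start of a run, consider the successive epochs at which the walk has risen by more than $w$ since the previous epoch. The run is over by the $(r+1)$-st of them. Between two such epochs, the mean number of strictly ascending ladder epochs is a finite constant. By duality, the mean time spent in an interval of length $w$ between two ladder epochs is the renewal measure of an interval of that length, and so is bounded. Hence a run contains at most $C(r+1)^2$ visits on average.
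\end{proof}

\begin{Lemma}\label{mark1}
A $\frac12$-marking exists.
\end{Lemma}

\begin{proof}
The vector $v_i=(1-M_{2i})Q_{2i-1}-(1-M_{2i-1})Q_{2i}$ is nonzero with positive probability. Otherwise $q/(1-m)$ would violate \eqref{nofix} for some value $(m,q)$ of $(M,Q)$ with $m\ne1$. Let $N$ be even. Given the unordered pairs of steps $\{2i-1,2i\}$, the sum $Y_N$ is a constant plus $\frac12\sum_i\pm\Pi_{2i-2}v_i$ with independent fair signs. If $J$ of these vectors are nonzero, all atoms of this sum are at most $(J+1)^{-1/2}$, by Erd\H{o}s' Littlewood--Offord inequality \cite{Er} applied to a generic projection.

So the largest atom of the law of $Y_N$ given $\G_1$ has mean at most $\E(J+1)^{-1/2}$, which tends to $0$. Fix $N$ such that this atom is at most $\frac12$ with positive probability. The conditional law has finite support. Hence, for large $b$, both requirements hold with $\zeta=0$ on a set of blocks of positive probability. Put $\zeta=-\infty$ elsewhere.
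\end{proof}

The second marking detects almost all steps with a large $Q$.

\begin{Lemma}\label{mark2}
For each $\delta\in(0,1)$ there are $N$, $b$, $c'>c>0$ and a permutation-invariant set of \emph{regular} $(N-1)$-tuples of steps, of probability at least $1-\delta$, with the following properties. Regular tuples satisfy $\sum|\xi_i|\le c$ and $\max\eta_i\le c$. If one step of a block has $\eta\ge\xi^++c'$ and the others form a regular tuple, let $\zeta$ be this $\eta$; otherwise let $\zeta=-\infty$. This is a $\delta$-marking provided that $\P(\eta\ge\xi^++c')>0$.
\end{Lemma}

\begin{proof}
Call a tuple regular if it satisfies the two bounds and if, for a uniform order and an independent uniform $I\in\{0,\dots,N-1\}$, the partial sum $S_I$ lies in no closed unit interval with probability exceeding $\delta$. The largest number of points $S_0,\dots,S_{N-1}$ in a unit interval has square at most $\#\{(i,k):|S_i-S_k|\le1\}$. By \eqref{KR}, its mean is therefore $O(N^{3/4})$. Markov's inequality gives the probability bound if first $N$ and then $c$ is taken large.

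Put $c'=3c+\log(10N)$ and $b=c+3$. If the distinguished step is in position $I+1$, its term in $Y_N$ has norm $e^{S_I+\eta}\in[e^{\eta-c},e^{\eta+c}]$. The other terms have total norm at most $Ne^{2c+\xi^+}\le e^{\eta-c}/10$. This gives the first requirement. If two orders have values in one ball of radius $e^{\eta-b}\le e^{\eta-c}/10$, their values of $e^{S_I}$ differ by at most $0.4e^{-c}$, so their values of $S_I$ differ by less than $1$. This gives the second.
\end{proof}

\section{A drift criterion}\label{sec:drift}

A positive sequence $(t_j)$ is a \emph{scale} if, for some $q>1$, we have $t_{j+1}\ge qt_j$ for all $j$ and $T(t_j)\ge q^j$ for large $j$. The \emph{standard scale} is $t_0=1$, $t_{j+1}=\inf\{t:T(t)\ge32T(t_j)\}$. By \eqref{T}, it satisfies $t_{j+1}\ge2t_j$ and $32\le T(t_{j+1})/T(t_j)\le512$.

In this section $(t_j)$ is a scale, and $f:\R\to[0,\infty)$ is nondecreasing and eventually positive, with $f(y+1)\sim f(y)$.

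\begin{Prop}\label{drift}
Let $0\le\alpha\le1/20$, $u=(T\vee1)^{-\alpha}$ and $Lf\le Cu$. Let $k_y\in[0,1]$ and $D_j\ge0$ be measurable functions of $(y,M,Q)$ and $(M,Q)$, respectively, with $\sup_j\E D_j<\infty$. Suppose there are $\eps>0$ and $h(y)\to\infty$ such that, for large $j$ and $y\in[t_j,t_{j+1})$,
\begin{itemize}
\item[(i)] $\E k_y>0$, and $k_y=0$ unless $\eta>y$ and $\xi\le y-h(y)$;
\item[(ii)] $\E[f(y-\xi)k_y]\ge Lf(y)+\eps u(y)$;
\item[(iii)] $f(y-\xi)k_y\le u(y)D_j$.
\end{itemize}
Then there is a $\delta$-marking such that $\sum_n\E[(2\delta)^{R_n}u(-S_{nN})]<\infty$ for every $x$.
\end{Prop}

\begin{proof}
Take the marking of Lemma \ref{mark2}, which is available by (i), with $\delta<1/2$ to be chosen. Put $\theta=2\delta$ and $W_n=x+b+1+c-S_{nN}$. By \eqref{T} and Lemma \ref{walk}(a),
\begin{equation}\label{uL1}
u(y-S_m)/u(y)\to1\quad\text{in $L^1$ as $y\to\infty$, for fixed }m.
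\end{equation}

\emph{Step 1: one block.} Let $y\in[t_j,t_{j+1})$ tend to infinity. Let $\Omega_i$ be the event that the steps of the first block other than the $i$-th form a regular tuple, and put
\[ w_i=f(y-S_i)\,k_{y-S_{i-1}}(M_i,Q_i)\,\1_{\Omega_i},\quad1\le i\le N. \]
The $i$-th step is independent of $(\Omega_i,S_{i-1})$. So (ii), (iii), $Lf\le Cu$ and \eqref{uL1} give
\[ \E Lf(y-S_{i-1})+(\eps-C_0\delta-o(1))u(y)\le\E w_i\le(C_0+o(1))u(y), \]
where $C_0$ does not depend on $\delta$. By (i), at most one $w_i$ is positive. In that case $\zeta=\eta_i>y-c$ and $f(y-S_N)\ge(1-o(1))w_i$, with a deterministic $o(1)$.

Apply this to block $n+1$ given $W_n=y$. If some $w_i$ is positive, the height of the block exceeds $x+b+1$. It is then accepted unless $|\eta_i-y-a_l|\le2b+2$ for some $l\le R_n$, where $a_l+W_0$ is the height of the $l$-th accepted block. By (iii),
\[ \E[w_i;|\eta_i-y-a|\le2b+2]\le2u(y)\varphi_a(y), \]
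where
\[ \varphi_a(y)=\E[D_{j-1}+D_j+D_{j+1};\,|\eta-y-a|\le2b+2]. \]
The conditional mean increment of $\theta^{R_n}f(W_n)$, divided by $\theta^{R_n}$, therefore equals
\begin{multline*}
\sum_{i=1}^N\E Lf(y-S_{i-1})-(1-\theta)\,\E[f(y-S_N);\text{accepted}]\\
\le Nu(y)\Big(-\eps+3C_0\delta+o(1)+2\sum_{l\le R_n}\varphi_{a_l}(y)\Big).
\end{multline*}
Fix $\delta\le\eps/(6C_0)$ and a large $j_0$, and put $\varphi_a=0$ below $t_{j_0}$. For every value of $W_n$, the mean increment is then at most
\begin{equation}\label{incr}
\theta^{R_n}\Big(-\frac\eps4u(W_n)+C\1_{\{W_n<t_{j_0}\}}+C\sum_{l\le R_n}(u\varphi_{a_l})(W_n)\Big).
\end{equation}

\emph{Step 2: averaging.} We claim that, for all $a,y$ and $m\ge1$,
\begin{equation}\label{avg}
\E(u\varphi_a)(y-S_m)\le Cm^{-1/5}u(y).
\end{equation}
The functions $\varphi_a$ are uniformly bounded. By Fubini's theorem and \eqref{KR}, each event $\{t_j\le y-S_m<t_{j+1}\}$ contributes at most $Cm^{-1/2}$ to $\E\varphi_a(y-S_m)$. Choose $J\le C\log(2m)$ with $T(t_J)\ge m^2$. Then $\P(|S_m|\ge t_J)\le16/m$, and $[y-t_J,y+t_J]$ meets at most $J+C$ of the intervals $[t_j,t_{j+1})$. Hence $\E\varphi_a(y-S_m)\le Cm^{-1/3}$.

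If $T(y)\le m^2$, then $u(y)\ge m^{-1/10}$ and \eqref{avg} follows. Otherwise, use that $u(y-S_m)\le Cu(y)$ outside the event $\{S_m>y/2\}$, whose probability is at most $Cm/T(y)\le Cm^{-1/2}u(y)$.

\emph{Step 3: summation.} Put $\Sigma_K=\sum_{n<K}\E[\theta^{R_n}u(W_n)]$. Let $n_l$ be the index of the $l$-th accepted block, and $m_l=ml^{10}$ with $m\in\N$. The times $n_l\le n<n_l+m_l$ contribute at most $Cm_l\theta^l$ to
\[ \sum_{n<K}\E[\theta^{R_n}(u\varphi_{a_l})(W_n);\,n_l\le n]. \]
For later times, bound $\theta^{R_n}$ by $\theta^{R_{n-m_l}}$, condition on the first $n-m_l$ blocks and apply \eqref{avg}. These times contribute at most $Cm_l^{-1/5}\Sigma_K$. Summing \eqref{incr} and using Lemma \ref{range}, we obtain
\[ \frac\eps4\Sigma_K\le f(W_0)+C+Cm\sum_{l\ge1}l^{10}\theta^l+Cm^{-1/5}\Sigma_K. \]
For large $m$, this bounds $\Sigma_K$ uniformly in $K$. Finally, $u(-S_{nN})\le Cu(W_n)$.
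\end{proof}

\begin{Cor}\label{trans}
Let $Lf\ge0$ be bounded, and let $B_j=\{\eta>t_{j+1},\ \xi\le\gamma t_j\}$ with $\gamma\in(0,1)$. If
$\liminf_j\E[f(t_j-\xi);B_j]>\limsup_{y\to\infty}Lf(y)$, then the chain is transient.
\end{Cor}

\begin{proof}
Pick $\lambda$ strictly between the two sides. For large $j$, choose $p_j\le1$ such that $D_j=p_jf(t_j-\xi)\1_{B_j}$ has mean $\lambda$. For $y\in[t_j,t_{j+1})$, put $k_y=D_j/f(y-\xi)$ on $B_j$ and $k_y=0$ elsewhere. Proposition \ref{drift} with $\alpha=0$ and Lemma \ref{conc}(a) give $\sum_m\P(|X_m^z|\le e^x)\le N\sum_n\E\delta^{R_n}<\infty$ for all $z,x$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{dich}}
Use Lemma \ref{mark1} and put $e^x=r$. Let $m=nN+i$ with $0\le i<N$. Conditioning on $\G_n$ and the last $i$ steps, Lemma \ref{conc}(a) gives
\[ \sup_z\P(|X_m^z|\le r,\,S_m\ge-v)\le\E[2^{-R_n};S_m\ge-v]\le\frac{2\,\E[2^{-R_{n+1}};S_{(n+1)N}\ge-v]}{\P(\xi\ge0)^N}. \]
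Now \eqref{loc} follows from Lemma \ref{range}. Likewise $\sup_z\P(|X_m^z|\le r)\le\E2^{-R_n}\to0$, which excludes an invariant probability.

By \eqref{loc}, the chain is locally contractive: $|X_n^z-X_n^{z'}|\1_{\{|X_n^z|\le r\}}\to0$ a.s. Such a chain is either transient, or topologically recurrent from every starting point with an invariant Radon measure that is unique up to scalars \cite[Section 2, in particular Lemma 2.2 and Thm.~2.13]{PW}. In the second case $\sum_n\P(|X_n^0|\le r)=\infty$ for some $r$.

Suppose the chain is transient. If $|z|\le r$, $|X_n^z|\le r$ and $S_n\le0$, then $|X_n^0|\le2r$. Together with \eqref{loc}, this yields $n_0$ such that $\P(|X_n^z|\le r\text{ for some }n\ge n_0)\le\frac12$ for all $|z|\le r$. By the strong Markov property, $\sum_n\P(|X_n^0|\le r)\le2n_0$.\qed

\subsection{Proof of Theorems \ref{main}(a) and \ref{test}(a)}
If $\kappa<\infty$, Lemma \ref{walk}(b) gives
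\begin{equation}\label{DL}
\Delta(t)=1-\Lambda(t)+o(1).
\end{equation}
Then $\liminf\Delta>0$ implies $\F(t)\le\Lambda(t)/T(t/2)+\P(\xi>t/2)\le C/T(t)$. So in both theorems $\F T\le C\phi$, with $\phi=1$ in Theorem \ref{main}.

Suppose the chain is transient. Put $Y_n^*=\sum_{k\le n}|\Pi_{k-1}Q_k|\ge|Y_n|$. By Theorem \ref{dich}, $G(r)=\sum_n\P(Y_n^*\le r)$ is finite. Choose $\gamma<1$ and $c$ with $p=\P(|M|\le\gamma,|Q|\le c)>0$. Then $G(r)\ge pG((r-c)/\gamma)$, so $G$ grows at most polynomially. Consequently
\[ m(y)=\sum_{n\ge0}\E\exp(-e^{-y}Y_n^*)<\infty\quad\text{for all }y. \]
Moreover $m=\sum_{n\ge0}K^n1$, where $Kf(y)=\E[f(y-\xi)\exp(-e^{\eta-y})]$.

Let $\eps(y)=16/T(y/3)+\F(y/3)$. For $n\le1/(2\eps(y))=O(y^2)$, with probability at least $\frac12$ we have $S_k\vee\eta_k\le y/3$ for all $k\le n$, and then $e^{-y}Y_n^*\le ne^{-y/3}$. Since also $m\ge1$, it follows that
\begin{equation}\label{mlow}
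T(y)/\phi(y)\le Cm(y),\quad y\ge0.
\end{equation}
Under \eqref{dep} and $I(\phi)=\infty$, this gives $m(0)\ge Km(0)=\infty$. This contradiction proves Theorem \ref{test}(a).

For Theorem \ref{main}(a), we show that $KT\ge T$ on some $[y_0,\infty)$. Then $f=(T-T(y_0))^+$ satisfies $Kf\ge f$ on $\R$, and \eqref{mlow} gives the contradiction $f\le K^nf\le CK^nm\to0$.

Let $\mathcal E$ be standard exponential and $\omega=(-\log\mathcal E)^+$, so that $\P(\omega>h)\le e^{-h}$ and $\exp(-e^{t-y})\ge\P(t\le y-\omega)$. Then
\[ KT(y)-T(y)\ge\E\Theta(y,\omega),\qquad\Theta(y,h)=\E[T(y-\xi);\eta\le y-h]-T(y). \]
Let $0\le h\le y/2$, $s=y-h$ and $g=d_h\1_{(-\infty,2s]}$. We have $T(\cdot+h)-T=V*d_h\ge V*g$, with equality at $s$. As $g$ vanishes off $[-h,2s]$, also $V*g\le U(h)V(2y)$. Lemma \ref{WH} now gives
\[ \Theta(y,h)\ge\Delta(s)+\E g(s+H)-d_h(s)-U(h)V(2y)\F(y/2). \]
Here $V(2y)\F(y/2)\le C/U(y)\to0$. For fixed $h$, $\E g(s+H)-d_h(s)\to0$ by Blackwell's theorem and bounded convergence. So $\liminf_y\Theta(y,h)\ge\liminf\Delta>0$. For large $y$, we also have $\Theta(y,h)\ge-2U(h)$ if $h\le y/2$, and $\Theta(y,h)\ge-T(2h)$ otherwise. Fatou's lemma completes the proof.\qed

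\subsection{Proof of Theorem \ref{main}(b) for $\kappa<\infty$ and of Corollary \ref{cor}}
By the elementary renewal theorem, $T(t)\sim T_0(t)=\kappa^{-1}\int_0^tV(s)\,ds$. The function $T_0$ is convex, with $T_0(0)=0$ and $T_0'(t)/T_0(t)\le4/t$.

Let $0<\eps<1/4$. We apply Corollary \ref{trans} with $f=T$, $\gamma=1-\eps$ and $t_j=(1+\eps^2)^j$, which is a scale since $T(t)/t\to\infty$. On $B_j$ we have $t_j-\xi\ge\eps t_j$ and $t_{j+1}-\xi\le(1+\eps)(t_j-\xi)$. Also
\[ \E[T(t_{j+1}-\xi);\xi>\gamma t_j]\le16\,T(2\eps t_j)/T(t_j/2)\le64\eps+o(1). \]
Therefore $\liminf_j\E[T(t_j-\xi);B_j]\ge(1+\eps)^{-4}(\liminf\Lambda-64\eps)$. By \eqref{DL}, this exceeds $1=\lim LT$ for small $\eps$, and the chain is transient.

The first assertion of Corollary \ref{cor} follows from \eqref{DL}. Under independence, $\Lambda=\F\cdot(T+LT)$. If $\E\xi^2<\infty$, the product of the two mean ladder heights is $\E\xi^2/2$ \cite[Ch.~XVIII]{Fe}, so $T(t)\sim t^2/\E\xi^2$. For each $\eps>0$, the event $\{|\xi|>\eps t\}$ then contributes $o(1)$ to both $\Lambda(t)$ and $t^2\F(t)$. So $\Lambda(t)$ and $t^2\F(t)/\E\xi^2$ have the same upper and lower limits.\qed

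\subsection{Proof of Theorem \ref{main}(b) for $\kappa=\infty$}
Now $\F T\le C$, and $\Delta\le-\eps<0$ on some $[t_*,\infty)$. Since $LT=\infty$ on $[0,\infty)$, we first work with a smaller test function. Let $(t_j)$ be the standard scale, fix $r\ge1$ and put $e^x=r+1$.

\emph{Step 1: a weighted bound.} Let $\alpha=1/20$ and $f=T^{1-\alpha}$. Choose $h(y)\to\infty$ with $h(y)\le y/2$ and $T(h(y))=o(T(y))$, and put
\[ k_y=\1_{\{\eta>y,\ \xi\le y-h(y)\}},\qquad D_j=f(t_{j+1}+\xi^-)\1_{\{\eta>t_j\}}/u(t_{j+1}). \]
Condition (iii) of Proposition \ref{drift} is clear. Condition (i) holds because $\Delta(y)<\infty=\E T(\xi^-)$ forces $\P(\eta>y,\xi<0)>0$. By Jensen's inequality,
\[ \E[f(y-\xi);\eta\le y]\le(T(y)-\eps)^{1-\alpha}\le f(y)-(1-\alpha)\eps u(y), \]
while $\E[f(y-\xi);\xi>y-h(y)]\le Cf(h(y))/T(y)=o(u(y))$. This gives (ii) with $\eps/2$. Lemma \ref{walk}(a) shows that
\[ u(t_{j+1})\,\E D_j\le f(2t_{j+1})\F(t_j)+\sum_{i>j}16f(2t_{i+1})/T(t_i)\le Cu(t_{j+1}). \]
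In particular $Lf\le Cu$, by (ii), (iii) and monotonicity. Hence there is a $\delta$-marking with
\begin{equation}\label{apriori}
\sum_n\E[(2\delta)^{R_n}u(-S_{nN})]<\infty.
\end{equation}

\emph{Step 2: a large term is rarely cancelled.} We show that
\[ \Gamma(z)=\sum_{m\ge0}\E\big[(|\Pi_mz|\wedge1)^{1/2};\ |Y_m+\Pi_mz|\le e^x\big] \]
is locally bounded, and at most $CT(s)^{-1/10}$ for large $s=\log|z|$. For bounded $z$ the weight is at most $Cu(-S_m)$, so the first claim follows from Lemma \ref{conc}(a), \eqref{uL1} and \eqref{apriori}.

For large $s$, put $\ell=\lceil T(s)^{1/3}\rceil$. Call a sequence of $l<\ell+N$ steps \emph{good} if $|S_k|\vee\eta_k\le s/4$ for all $k\le l$. This fails with probability at most $C\ell/T(s)$. For a good sequence, $|\Pi_lz|\ge e^{3s/4}$ and $|Y_l|\le le^{s/2}\le|\Pi_lz|/2$. So the terms $m<\ell$ contribute at most $C\ell^2/T(s)$ to $\Gamma(z)$.

Write any other $m$ as $nN+l$ with $\ell\le l<\ell+N$. Then $Y_m+\Pi_mz=Y_{nN}+v$ with $v=\Pi_{nN}(Y_l'+\Pi_l'z)$, where primes refer to the last $l$ steps. Condition on $\G_n$ and put $y=-S_{nN}$.

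If $y>4s$, the weight has mean at most $e^{-y/8}+\P(S_l'>y/2)\le C\ell/T(y)$. By Lemma \ref{conc}(a), the term is at most $C\ell\,T(s)^{\alpha-1}u(y)\delta^{R_n}$.

If $y\le4s$, let $\mu$ be the law of $v$ restricted to good sequences. On these, $|v|/|\Pi_mz|\in[\frac12,\frac32]$, so $\mu$ gives mass at most $C\ell^{-1/2}$ to each shell, by \eqref{KR}. Both parts of Lemma \ref{conc} together bound the term by $C(\ell^{-1/2}+\ell/T(s))(2\delta)^{R_n}$, and here $1\le CT(s)^\alpha u(y)$.

In either case the bound is at most $CT(s)^{\alpha-1/6}u(y)(2\delta)^{R_n}$. The second claim follows from \eqref{apriori}.

\emph{Step 3: a moment bound.} Let $t\ge t_*\vee1$ and $f_0=V*U(\cdot\wedge t)$. Then $f_0\le T$, $f_0\le U(t)V$, and $\E f_0(t-\xi)=T(t)$ by Lemma \ref{WH}. By Lemma \ref{walk}(c),
\[ \E[T(t-\xi);\xi^-<t,\ \eta\le t]\ge T(t)-16-U(t)V(2t)\F(t)\ge T(t)-C. \]
Since $\Delta(t)\le0$, we get $\E[T(t-\xi);\xi^-\ge t,\eta\le t]\le C$. As $T(2t_{j+1})\F(t_j)\le C$, it follows that $\E[T(t_{j+1}+\xi^-);t_j<\eta\le t_{j+1}]\le C$ for large $j$. Fix a large $j_0$, and let $\hat\eta$ be the least $t_j\ge\eta$ with $j\ge j_0$. Step 2 yields
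\begin{equation}\label{fin}
\E[T(\hat\eta+\xi^-)\Gamma(Q)]\le C+C\sum_jT(t_j)^{-1/10}<\infty.
\end{equation}

\emph{Step 4: conclusion.} The $1$-Lipschitz function $\psi(z)=1\wedge(r+1-|z|)^+$ satisfies
\[ \psi(Y_{m+1})\le\psi(Y_m)\1_{\{\eta_{m+1}\le-S_m\}}+(|\Pi_mQ_{m+1}|\wedge1)\1_{\{|Y_{m+1}|\le e^x\}}. \]
Multiply by $T(-S_{m+1})$ and take expectations. With $e_m$ the contribution of the last summand,
\[ \E[\psi(Y_{m+1})T(-S_{m+1})]\le\E\big[\psi(Y_m)\big(T(-S_m)+\Delta(-S_m)\big)\big]+e_m. \]
By \eqref{T}, $T(y-\xi)\le C(1+(y-\hat\eta)^+)^2\,T(\hat\eta+\xi^-)$. Hence $T(y-\xi)(e^{\eta-y}\wedge1)^{1/2}\le CT(\hat\eta+\xi^-)$ for all $y$, and \eqref{fin} gives $\sum_me_m<\infty$. By monotonicity, $\Delta\le T(t_*)$ on $(-\infty,t_*]$. Summing over $m$, we obtain
\[ \eps\sum_m\P(|Y_m|\le r)\le T(0)+\sum_me_m+C\sum_m\P(|Y_m|\le r+1,\ S_m\ge-t_*). \]
The right side is finite by \eqref{loc}, so the chain is transient.\qed

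\subsection{Proof of Theorem \ref{test}(b)}
Since $\E T(\xi^-)=\infty$, the function $w=1/\phi$ decreases to $0$. Put $g(y)=\int_{[0,y]}w\,dU$ and $f=V*g$, so that $wT\le f\le Vg$ on $[0,\infty)$. With $v_s=\sup\{v\ge0:w(v)>s\}$ and $\sup\emptyset=0$, the layer-cake formula for $w$ gives
\[ g(y+h)-g(y)\le g(h),\qquad g(y)\le w(y)U(y)+\int_0^1U(v_s)\1_{\{v_s\le y\}}\,ds. \]
By the second inequality and Lemma \ref{walk}(c), $\E f(\xi^-)\le4I(\phi)+C<\infty$. Lemma \ref{WH} at $y=0$ then gives $\E g(H)<\infty$. So $Lf(y)=\E[g(y+H)-g(y)]$ is bounded. It tends to $0$ by dominated convergence, as $g(y+H)-g(y)\le w(y)U(H)$. Moreover $f(y+1)-f(y)\le V(1)g(y+1)$ and $f(y)\ge V(y/2)g(y/2)$, whence $f(y+1)\sim f(y)$.

Take the standard scale and $\gamma=\frac12$. Since $\phi\to\infty$, for large $j$
\[ \P(B_j)\ge\F(t_{j+1})-16/T(t_j/2)\ge\phi(t_{j+1})/(CT(t_{j+1})). \]
Thus $\E[f(t_j-\xi);B_j]\ge w(t_{j+1})T(t_j/2)\P(B_j)\ge1/C$, and Corollary \ref{trans} applies. For the last assertion of the theorem, take $\phi=1$ if $\F T$ is bounded and $\phi\asymp\F T$ otherwise.\qed

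\begin{Rem}\label{needdep}
Let $\xi$ be symmetric with $\P(|\xi|>t)=t^{-1/2}$ for $t\ge1$, and let $M=e^\xi$, $Q=1/M$. With $\phi=1$, all hypotheses of Theorem \ref{test}(a) except \eqref{dep} hold. Yet the chain is transient. Indeed, $Y_n\le e^x$ requires the walk $x-S_k$ to survive $n$ steps when it is killed on stepping from $y$ with $-\xi>y$. For $y\ge1$, concavity gives
\[ \E\big[\sqrt{(y-\xi)^+};-\xi\le y\big]-\sqrt y\le\frac{\E[\xi^-;\xi^-\le y]}{2\sqrt y}-\sqrt y\,\P(\xi^->y)\le-\frac14. \]
Once below $1$, the walk stays there and survives each step with probability at most $\frac12$. So $\sum_n\P(Y_n\le e^x)\le4\sqrt x+2$ for $x\ge1$.
\end{Rem}

\subsection{Proof of Theorem \ref{signs}}
We choose $k_1=\frac12$, $0<k_{j+1}\le k_j/2$ and integers $0<L_1<L_2<\cdots$. Let $(M,Q)$ equal $(e^{\pm1},0)$ with probability $\frac14$ each, and $c_j^\pm=(1,\pm e^{L_j})$ with probability $(k_j-k_{j+1})/2$ each. Then \eqref{osc} and \eqref{nofix} hold.

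The \emph{weight} of a finite word in these letters is its probability, and its \emph{depth} is $\max_i(-S_i)$. Call a word \emph{small} if $\sum_i\Pi_{i-1}|Q_i|\le1$. In a small word, $c_j^\pm$ can occur only after depth $L_j$ has been reached. Let $\beta_j$ be the total weight of the small words with depth in $[L_j,L_{j+1})$. We arrange that
\begin{equation}\label{beta}
2^{-j-1}\le\beta_j\le2^{-j}\quad\text{and}\quad(1+k_j^2/16)^{L_j}\ge4^j.
\end{equation}

Suppose $k_j$ is known, and $L_j$ is so large that the second condition holds and $\sum_{n\ge L_j}(1-k_j/2)^n<2^{-j}$. Let $\beta(k)$ be the total weight, computed with $k_{j+1}=k$, of the small words of depth at least $L_j$ that use no $c_i^\pm$ with $i>j$. This is a power series in $k_j-k$ with nonnegative coefficients. It is finite for $k>0$, and $\beta(k_j/2)<2^{-j}$.

For $k=0$ the variable $Q$ is bounded, so the chain of $(M,|Q|)$ is null-recurrent by Corollary \ref{cor}. Prefixing words by a fixed number of letters $(e^{-1},0)$ shows that the small words then have infinite total weight. Those of depth below $L_j$ avoid $c_j^\pm$ and have total weight at most $1/k_j$. So $\beta(0)=\infty$, and there is $k_{j+1}\in(0,k_j/2]$ with $\beta(k_{j+1})=2^{-j}$. As $L_{j+1}\to\infty$ we have $\beta_j\uparrow2^{-j}$, so the induction can be continued.

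By \eqref{beta}, the small words have total weight at most $2+\sum_j\beta_j\le3$. The same prefixing argument shows that the chain of $(M,|Q|)$ is transient.

Now take a word counted in $\beta_j$. None of its first $L_j$ letters is $c_j^\pm$. Insert the pair $c_j^+c_j^-$ in front of each letter in an arbitrary subset of these $L_j$ letters. This does not change $\sum_i\Pi_{i-1}Q_i$, and both the word and the subset can be recovered from the result. Each pair has weight at least $k_j^2/16$. Hence
\[ \sum_n\P(|Y_n|\le1)\ge(1+k_j^2/16)^{L_j}\beta_j\ge2^{j-1} \]
for every $j$. By Theorem \ref{dich}, the chain of $(M,Q)$ is null-recurrent.\qed

\subsection{Proof of the claim in Remark \ref{compare}}\label{sec:compare}
Assume \eqref{AIcond} and put $q=\F_0(t)$, which tends to $0$. It suffices to show that $qT(t)$ is bounded if $\kappa=\infty$, because then $\Delta(t)=\infty$ for large $t$, and that $\limsup qT(t)<1$ if $\kappa<\infty$, because $\Lambda\le q(T+LT)$. We may suppose $q>0$. Let $A_n=-\min_{0\le k\le n}S_k$, and let $\nu$ be independent of the walk with $\P(\nu\ge n)=(1-q)^n$. Decomposition at the ladder epochs gives
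\[ \P(A_\nu\le t)\le\chi(q)U(t),\qquad\E A_\nu=\E[H(1-q)^\sigma]/\chi(q). \]

If $\kappa=\infty$, then $U(t)=o(t)$, so $\P(A_\nu>t)\to1$. But $\P(A_\nu>t)\le16/(qT(t))$ by Lemma \ref{walk}(a).

Let $\kappa<\infty$. Since $A_{n+1}$ has the law of $(A_n-\xi)^+$ with an independent $\xi$, and $A_n\to\infty$, Lemma \ref{walk}(b) gives $\E T(A_{n+1})-\E T(A_n)\to1$. So $\E T(A_\nu)\sim1/q$, and Jensen's inequality gives $T_0(\E A_\nu)\le(1+o(1))/q$. By \eqref{AIcond}, $t\le\gamma\,\E A_\nu$ for some $\gamma<1$ and large $t$. Convexity of $T_0$ yields $qT(t)\le\gamma+o(1)$.\qed

\begin{thebibliography}{99}

\bibitem{ABI} G.~Alsmeyer, D.~Buraczewski and A.~Iksanov, \emph{Null recurrence and transience of random difference equations in the contractive case}, J. Appl. Probab. \textbf{54} (2017), 1089--1110.

\bibitem{AI} G.~Alsmeyer and A.~Iksanov, \emph{Recurrence and transience of random difference equations in the critical case}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{59} (2023), 606--620; arXiv:2105.04994.

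\bibitem{ABP1} R.~Aoun, S.~Brofferio and M.~Peign\'e, \emph{Recurrence of multidimensional affine recursions in the critical case}, arXiv:2408.03853.

\bibitem{ABP2} R.~Aoun, S.~Brofferio and M.~Peign\'e, \emph{Local contraction of stochastic affine recursions of $\R^d$}, arXiv:2611.08806.

\bibitem{BBE} M.~Babillot, P.~Bougerol and L.~Elie, \emph{The random difference equation $X_n=A_nX_{n-1}+B_n$ in the critical case}, Ann. Probab. \textbf{25} (1997), 478--493.

\bibitem{BCJ} S.~Bhattacharya, E.~Crane and T.~Johnston, \emph{Recurrence, transience and anti-concentration of Rademacher random walks}, arXiv:2510.24568.

\bibitem{Br} S.~Brofferio, \emph{How a centred random walk on the affine group goes to infinity}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{39} (2003), 371--384.

\bibitem{Er} P.~Erd\H{o}s, \emph{On a lemma of Littlewood and Offord}, Bull. Amer. Math. Soc. \textbf{51} (1945), 898--902.

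\bibitem{Fe} W.~Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed., Wiley, 1971.

\bibitem{PW} M.~Peign\'e and W.~Woess, \emph{Stochastic dynamical systems with weak contractivity properties I. Strong and local contractivity}, Colloq. Math. \textbf{125} (2011), 31--54.

\bibitem{Pe} V.~V.~Petrov, \emph{Limit Theorems of Probability Theory}, Oxford University Press, 1995.

\bibitem{PSC} C.~Pittet and L.~Saloff-Coste, \emph{On random walks on wreath products}, Ann. Probab. \textbf{30} (2002), 948--977.

\bibitem{Pr} W.~E.~Pruitt, \emph{The growth of random walks and L\'evy processes}, Ann. Probab. \textbf{9} (1981), 948--956.

\bibitem{Ze} M.~P.~W.~Zerner, \emph{Recurrence and transience of contractive autoregressive processes and related Markov chains}, Electron. J. Probab. \textbf{23} (2018), no.~27.

\end{thebibliography}

\end{document}
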